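\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ri}{r_{\mathrm{ISCO}}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Optimal upper bounds on the radius of the innermost stable circular orbit\\
under the four classical energy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each of the four classical energy conditions, we find the best possible upper bound on the radius of the innermost stable circular orbit (ISCO) of a static, spherically symmetric, asymptotically flat black hole of ADM mass $M$. The bound $\ri\le 6M$ was previously obtained from the dominant energy condition together with restrictions on the trace and on the tangential pressure. We prove that the strong energy condition alone, a strictly weaker hypothesis, implies it. An explicit black hole shows that the dominant energy condition does not imply it, even when the trace is nonpositive. Nevertheless, a bound $\ri<CM$ holds under each of the dominant, weak and null energy conditions, with $C\simeq11.43$, $18.85$ and $18.94$, respectively. These constants are determined exactly by elementary equations, and we construct black holes that approach each of them arbitrarily closely.
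\end{abstract}

\maketitle

\section{Introduction}

Horizon-scale images of black holes~\cite{EHT} probe the region in which light and matter follow strongly relativistic orbits. Since the matter around a black hole is rarely known in detail, it is useful to have constraints on these orbits that depend only on the Einstein equations and an energy condition.

For light, such constraints are well developed. Hod showed that the innermost photon sphere satisfies $r_\gamma\le3M$ if the matter obeys the weak energy condition and has nonpositive trace~\cite{Hod}. Yang and L\"u extended the bound to the outermost photon sphere using only the null energy condition~\cite{YangLu}. In static spherical symmetry the null energy condition also implies the Penrose inequality~\cite{XiaoYang,YangLiCai}. Less is known about the innermost stable circular orbit (ISCO) of massive particles. Cen and Song~\cite{CenSong} proved that $\ri\le6M$ when the energy density $\rho$, radial pressure $p$ and tangential pressure $p_T$ satisfy
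\begin{align}\label{CS}
\rho\ge|p|\;,\qquad T=-\rho+p+2p_T\le0\;,\qquad p_T\ge|p|\;.
\end{align}
With the same hypotheses, Lee and Gwak recovered this bound and found no counterpart in higher dimensions~\cite{LeeGwak}. The bound has also been tested on dark matter halos~\cite{KarekarDas}. The last condition in Eq.~(\ref{CS}) is restrictive, because it excludes any tangential tension. Two questions were left open in Ref.~\cite{CenSong}. Can the pressure conditions be relaxed? Do other energy conditions give comparable bounds?

In this work we answer both questions for the strong, dominant, weak and null energy conditions (SEC, DEC, WEC and NEC). Assuming only the indicated condition outside the horizon, we prove that
\begin{align}
\text{SEC:}\qquad&\ri\le6M\;,\label{mainS}\\
\text{DEC:}\qquad&\ri<C_DM\;,\qquad C_D\simeq11.43\;,\label{mainD}\\
\text{WEC:}\qquad&\ri<C_WM\;,\qquad C_W\simeq18.85\;,\label{mainW}\\
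\text{NEC:}\qquad&\ri<C_NM\;,\qquad C_N\simeq18.94\;,\label{mainN}
\end{align}
and that \emph{none of the four constants can be lowered}. The exact constants are defined by Eqs.~(\ref{c}), (\ref{xi}) and (\ref{C}). The conditions (\ref{CS}) imply the SEC, so Eq.~(\ref{mainS}) contains the bound of Ref.~\cite{CenSong}.

We treat a solution as a curve in a plane, bound it with monotone functions, and approximate the extremal curve by admissible solutions. This strategy comes from the study of sharp bounds on the compactness of static stars~\cite{Bondi,Andreasson,KS}, especially the work of Karageorgis and Stalker~\cite{KS}, who use functions of the same type as $y^2$ and $w^2$ below. The new element is to treat the absence of stable orbits as a further differential inequality on the curve. Section~\ref{sec2} gives the field equations, Sec.~\ref{sec3} proves the bounds, and Sec.~\ref{sec4} proves their optimality.

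\section{Description of the system}\label{sec2}

We use units with $G=c=1$ and write the exterior metric as
\begin{align}
ds^2=-N^2dt^2+\mu^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)\;,\qquad
N^2=e^{-2\delta}\mu\;,\qquad \mu=1-\frac{2m(r)}{r}\;.
\end{align}
For $r>r_H$ the functions $\mu\in C^1$ and $N\in C^2$ are positive, so $T^\mu{}_\nu=\mathrm{diag}(-\rho,p,p_T,p_T)$ is continuous. At the horizon $r_H>0$, which may be extremal, $\mu\to0$ and $\delta$ stays finite. Asymptotic flatness means that
\begin{align}\label{flat}
\delta\to0\;,\qquad m\to M\;,\qquad r^3p\to0\qquad(r\to\infty)\;,
\end{align}
with $M$ finite. In Ref.~\cite{CenSong} the last limit follows from $r^3\rho\to0$ and $|p|\le\rho$.

Throughout the paper a dot denotes $r\,d/dr$. We define
\begin{align}
x=\frac{\dot N}{N}\;,\qquad u=1-x\;,\qquad (R,P,Q)=8\pi r^2(\rho,p,p_T)\;.
\end{align}
The Einstein equations are
\begin{align}\label{einstein}
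R=1-\mu-\dot\mu\;,\qquad P=\mu(1+2x)-1\;,\qquad Q=\mu(\dot x+x^2)+\tfrac12(1+x)\dot\mu\;.
\end{align}
They imply
\begin{align}
&\mu\,[\dot x+x(1+2x)]=\Sigma\;,\qquad \Sigma\equiv\tfrac12(R+P+2Q)+\tfrac12x(R+P)\;,\label{Sigma}\\
&\dot P=2Q-x(R+P)\;.\label{Pdot}
\end{align}

We need the behavior of $x$ at both boundaries. Since $\ln N\to-\infty$ at the horizon, its derivative is unbounded above there. Hence
\begin{align}\label{hor}
x>1\quad\text{at points arbitrarily close to }r_H\;.
\end{align}
The equation for $P$ gives $x=(m+4\pi r^3p)/(r\mu)$, so Eq.~(\ref{flat}) yields
\begin{align}\label{inf}
rx\to M\qquad(r\to\infty)\;.
\end{align}

\section{Upper bounds on the radius of the innermost stable circular orbit}\label{sec3}

An equatorial timelike geodesic with specific energy $E$, specific angular momentum $L\neq0$ and proper time $\tau$ satisfies
\begin{align}
\frac{N^2}{\mu}\Big(\frac{dr}{d\tau}\Big)^2=E^2-V\;,\qquad V=N^2\Big(1+\frac{L^2}{r^2}\Big)\;.
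\end{align}
Since $\dot V/V=2x-2L^2/(r^2+L^2)$, a circular orbit exists at $r$ exactly when $0<x<1$. It has $L^2=r^2x/u$ and $E^2=N^2/u$, and its speed relative to a static observer is $\sqrt x$. On this orbit $\ddot V/V=2\kappa$, where
\begin{align}\label{kappa}
\kappa\equiv\dot x+2xu=x(1-4x)+\frac{\Sigma}{\mu}\;.
\end{align}
The orbit is stable, marginal or unstable according as $\kappa$ is positive, zero or negative. The sign of $\kappa$ is also that of $dL^2/dr$ along the family of circular orbits, and $2\mu^2\kappa$ is the characteristic function $\mathcal N$ of Ref.~\cite{CenSong}. We define
\begin{align}\label{def}
\ri=\inf\{r>r_H:\ 0<x<1,\ \kappa>0\}\;,
\end{align}
with $\ri=\infty$ if the set is empty. A finite upper bound therefore also proves that stable orbits exist.

We impose one of the following conditions at a time on the region $r>r_H$:
\begin{itemize}
\item[(1).] NEC: $R+P\ge0$ and $R+Q\ge0$.
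\item[(2).] WEC: the NEC and $R\ge0$.
\item[(3).] DEC: the WEC, $R-P\ge0$ and $R-Q\ge0$.
\item[(4).] SEC: the NEC and $R+P+2Q\ge0$.
\end{itemize}
By Eqs.~(\ref{einstein}) and (\ref{kappa}), the relevant combinations are
\begin{align}
R+P&=2\mu x-\dot\mu\;,\label{e1}\\
R+Q&=1-\mu u(1+3x)-\tfrac12u\dot\mu+\mu\kappa\;,\label{e2}\\
R-P&=2-2\mu(1+x)-\dot\mu\;,\label{e3}\\
R-Q&=1-\mu(1-2x+3x^2)-\tfrac12(3+x)\dot\mu-\mu\kappa\;.\label{e4}
\end{align}

\subsection{The strong energy condition}

Assume the SEC. Wherever $x>0$ we have $\Sigma\ge0$, and Eq.~(\ref{Sigma}) gives
\begin{align}
\mathcal M\equiv\frac{rx}{1+2x}\;,\qquad \dot{\mathcal M}=\frac{r\,\Sigma}{\mu(1+2x)^2}\ge0\;.
\end{align}
If $x(r_1)>0$, then $x>\mathcal M(r_1)/r$ for $r\ge r_1$ as long as $x$ remains positive, so $x$ never reaches zero. By Eq.~(\ref{hor}), $x>0$ in the whole exterior. Equation~(\ref{inf}) then gives $\mathcal M\le M$.

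For $r>6M$ it follows that $x/(1+2x)<1/6$, that is, $0<x<1/4$. Equation~(\ref{kappa}) now gives $\kappa>0$. Thus \emph{every radius $r>6M$ carries a stable circular orbit}, and
\begin{align}
\ri\le6M\;.
\end{align}
The argument also shows that every marginal or unstable circular orbit has $r\le6M$ and speed $\sqrt x\ge1/2$.

The Schwarzschild black hole attains the bound. Conversely, suppose that $\ri=6M$. By continuity $\kappa(6M)\le0$, which forces $x(6M)=1/4$ and $\mathcal M(6M)=M$. Hence $\Sigma=0$ for $r\ge6M$, so $R+P=Q=0$ there. Equation~(\ref{Pdot}) makes $P$ constant, and Eq.~(\ref{flat}) makes it zero. Equality therefore requires vacuum for $r\ge6M$.

\subsection{A black hole with $\ri>6M$}\label{example}

The last condition in Eq.~(\ref{CS}) cannot simply be deleted. To see this we use the known fact that the Schwarzschild--de Sitter metric has no stable circular orbits when the cosmological constant is large enough~\cite{SH}. In a fixed unit of length, take $\delta=0$ and
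\begin{align}
\mu=\begin{cases}
1-\dfrac2r-\dfrac{r^2}{4000}\;,& r\le10\;,\\[3mm]
1-\dfrac3r+\dfrac{15}{2r^2}\;,& r\ge10\;.
\end{cases}
\end{align}
Both expressions give $\mu=31/40$ and $d\mu/dr=3/200$ at $r=10$. This is a black hole with $M=3/2$ and a horizon slightly outside $r=2$. The matter has $\rho=-p>0$, with $p_T=-\rho$ for $r<10$ and $p_T=\rho$ for $r>10$. It obeys the DEC and $T\le0$.

In the inner region circular orbits exist for $3<r\le10$, and
\begin{align}
L^2=\frac{r^2(1-r^3/4000)}{r-3}\;,\qquad
\frac{dL^2}{dr}=-\frac{rF(r)}{4000(r-3)^2}\;,\qquad F=4r^4-15r^3-4000(r-6)\;.
\end{align}
Here $F(7.5)=328.125$, $F'(7.5)=218.75$, and $F''\ge162$ for $r\ge3$. Therefore $F\ge328.125-218.75^2/324>0$, and all these orbits are unstable. Just outside $r=10$ we have $x\simeq3/31<1/4$ and $\Sigma>0$, so the orbits there are stable. Consequently
\begin{align}
\ri=10=\tfrac{20}{3}M\;.
\end{align}
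To remove the jump in $p_T$, let $p_T/\rho$ rise continuously from $-1$ to $1$ in a thin layer outside $r=10$, keeping $p=-\rho$. This preserves the DEC and $T\le0$, leaves the inner region unchanged, and alters $M$ as little as we wish.

We now derive the bounds that replace $6M$ when the SEC is not assumed.

\subsection{Comparison with the Schwarzschild metric of the same mass}

Introduce
\begin{align}
s=\sqrt\mu\;,\qquad y=s(1-x)\;,\qquad w=s(3+x)\;.
\end{align}
From Eq.~(\ref{einstein}),
\begin{align}
P&=3s^2-2ys-1=-5s^2+2ws-1\;,\label{Pyw}\\
s\dot y&=1+y^2-2sy-(R+Q)\;,\label{ydot}\\
s\dot w&=1-w^2+6sw-10s^2-(R-Q)\;.\label{wdot}
\end{align}
A bar denotes the value in the Schwarzschild metric of mass $M$:
\begin{align}
\bar s=\sqrt{1-\frac{2M}r}\;,\qquad \bar x=\frac{M}{r-2M}\;,\qquad
\bar y=\frac{3\bar s^2-1}{2\bar s}\;,\qquad \bar w=\frac{5\bar s^2+1}{2\bar s}\;.
\end{align}

Assume the NEC. The density may be negative, so $m$ need not be monotone. Let $\sigma(y)$ be the positive root of $3\sigma^2-2y\sigma-1=0$, and define a second mass function $\hat m=r(1-\sigma^2)/2$. By Eq.~(\ref{Pyw}), the quantities $P$, $s-\sigma$ and $\hat m-m$ have the same sign.

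Where $m\ge\hat m$ we have $P\le0$, so $\dot m=rR/2\ge-rP/2\ge0$. Where $\hat m\ge m$ we have $s\ge\sigma$, and Eq.~(\ref{ydot}) gives
\begin{align}
\frac{1+3\sigma^2}{2\sigma^2}\,\dot\sigma=\dot y\le\frac{1+y^2}{\sigma}-2y=\frac{(1-\sigma^2)(1+3\sigma^2)}{4\sigma^3}\;.
\end{align}
This says that $2\sigma\dot\sigma\le1-\sigma^2$, or $d\hat m/dr\ge0$. Hence $\max(m,\hat m)$ is nondecreasing.

At infinity Eq.~(\ref{inf}) gives $y=1-2M/r+o(1/r)$ and $\sigma=1-M/r+o(1/r)$. Both mass functions therefore tend to $M$, and neither ever exceeds $M$. It follows that $M\ge r_H/2>0$ and that
\begin{align}\label{compN}
s\ge\bar s\;,\qquad y\ge\bar y\qquad\text{for }r>2M\qquad\text{(NEC)}\;.
\end{align}
In particular $x<1$ for $r>3M$, in agreement with the photon sphere bound of Ref.~\cite{YangLu}.

Now assume the DEC and let $r\ge6M$. With $g(s,w)=(1-w^2)/s+6w-10s$, Eq.~(\ref{wdot}) gives $\dot w\le g(s,w)$ and $\dot{\bar w}=g(\bar s,\bar w)$. Since $\bar x\le1/4$, we have $\bar w^2\le(13\bar s/4)^2\le1+10\bar s^2$. Wherever $0<w<\bar w$, Eq.~(\ref{compN}) thus implies
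\begin{align}
g(s,w)-g(\bar s,w)=(s-\bar s)\Big(\frac{w^2-1}{s\bar s}-10\Big)\le0\;.
\end{align}
At such points $\Delta=\bar w-w$ satisfies
\begin{align}
\dot\Delta\ge g(\bar s,\bar w)-g(\bar s,w)=\Big(6-\frac{w+\bar w}{\bar s}\Big)\Delta\ge-2\bar x\Delta\;,
\end{align}
so $\bar s^2\Delta$ is nondecreasing there.

Suppose that $\Delta(r_1)>0$ for some $r_1\ge6M$. Since $w\to3$, we may assume that $w>0$ on $[r_1,\infty)$, moving $r_1$ just beyond the last zero of $w$ if necessary. Then $\bar s^2\Delta$ stays above a positive constant, which contradicts $\Delta\to0$. Therefore
\begin{align}\label{compD}
w\ge\bar w\qquad\text{for }r\ge6M\qquad\text{(DEC)}\;.
\end{align}

\subsection{The region without stable orbits}\label{nostable}

Assume the NEC, and consider a finite interval $(r_H,r_*]$ with $r_*\le\ri$. Wherever $0<x<1$ in this interval we have $\kappa\le0$, and hence $\dot x<0$. Thus $x$ cannot increase through any value in $(0,1)$. In view of Eq.~(\ref{hor}), the interval consists of at most three consecutive zones. In the first, $(r_H,r_0]$, we have $x\ge1$. In the second, $0<x<1$ and $x$ decreases strictly from $1$. In the third, $x\le0$.

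In the second zone we use the functions
\begin{align}
I=\frac\mu u\;,\qquad
J=\frac{u^4\mu-(1-x^2+2x\ln x)}{x}\;,\qquad
K=\frac{u^2\mu-(1-x+x\ln x)}{x}\;.
\end{align}
Their partial derivatives include $\partial_xJ=u^2[1-\mu u(1+3x)]/x^2$ and $\partial_xK=u[1-\mu(1+x)]/x^2$. Substituting $\dot x=\kappa-2xu$ and using Eqs.~(\ref{e1})--(\ref{e3}), we obtain the identities
\begin{align}
\dot I&=-\frac{R+P}{u}+\frac{\mu}{u^2}\,\kappa\;,\label{Idot}\\
\dot J&=-\frac{2u^3}{x}(R+Q)+\frac{u^2}{x^2}\,[1-\mu(1-x^2)]\,\kappa\;,\label{Jdot}\\
\dot K&=-\frac{u^2}{x}(R-P)+\frac{u}{x^2}\,[1-\mu(1+x)]\,\kappa\;.\label{Kdot}
\end{align}
The first shows that $I$ is nonincreasing. To control the square brackets in the other two, we use the elementary inequality
\begin{align}\label{log}
\lambda(x)\equiv\ln x+\frac{2(1-x)}{1+x}<0\qquad(0<x<1)\;,
\end{align}
which follows from $\lambda(1)=0$ and $\lambda'=u^2/[x(1+x)^2]$.

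At $r_0$ we have $J=0$, and the bracket in Eq.~(\ref{Jdot}) equals $1$. As long as the bracket is positive, $J$ is nonincreasing and so $J\le0$. At a first zero of the bracket, substitution of $\mu=1/(1-x^2)$ would give $J=-2\lambda>0$, a contradiction. Hence throughout the second zone
\begin{align}\label{Jmon}
\mu(1-x^2)<1\;,\qquad \dot J\le0\;,\qquad J\le0\;.
\end{align}

Under the WEC we also have $m\ge r_H/2$, so $\mu<1$. Evaluating $J$ at $x=2/3$ then shows that $J\le2\ln\frac32-\frac{22}{27}$ wherever $0<x\le2/3$.

Under the DEC, Eq.~(\ref{e3}) gives $\dot\mu\le2-4\mu$ in the first zone. Thus $r^4(1-2\mu)$ is nondecreasing there, and $\mu(r_0)<1/2$. At $r_0$ the bracket in Eq.~(\ref{Kdot}) is therefore positive, and $K=0$. At a zero of this bracket one would have $K=-\lambda>0$. The preceding argument now gives $K\le0$ in the second zone, that is,
\begin{align}\label{k}
\mu\le k(x)\equiv\frac{1-x+x\ln x}{(1-x)^2}\;.
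\end{align}
The convex function $1-x+2x\ln x$ vanishes at $x=1$ and at exactly one other point $b$:
\begin{align}\label{b}
1-b+2b\ln b=0\;,\qquad b\simeq0.28467\;.
\end{align}
Since $k(b)=1/[2(1-b)]$, evaluating $J$ at $x=b$ shows that $J\le(1-b)^3/(2b)-(1-b)$ wherever $0<x\le b$.

We collect the three cases by letting $c$ stand for the appropriate one of
\begin{align}\label{c}
c_N=0\;,\qquad c_W=2\ln\frac32-\frac{22}{27}\;,\qquad c_D=\frac{(1-b)^3}{2b}-(1-b)\;.
\end{align}
In each case $c\le0$, and we have proved that
\begin{align}\label{h}
\mu\le h(x)\equiv\frac{1-x^2+2x\ln x+cx}{(1-x)^4}\qquad\text{wherever }0<x\le\tfrac14\;.
\end{align}

\subsection{The null, weak and dominant energy conditions}

Let $\Gamma(x)$ be the value of $J$ on the curve $\mu u(1+4x)=1$. Explicitly,
\begin{align}\label{Gamma}
\Gamma(x)=-2\ln x-\frac{(1-x)(7+3x)}{1+4x}\;,\qquad
\Gamma'(x)=\frac{2(1-x)^2(6x-1)}{x(1+4x)^2}\;.
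\end{align}
This function decreases from $+\infty$ to $\Gamma(1/6)\simeq-0.166$ and then increases to $\Gamma(1)=0$. We can therefore define $\xi$ and $\cE$ uniquely by
\begin{align}\label{xi}
\Gamma(\xi)=c\;,\qquad 0<\xi<\tfrac16\;,\qquad
\cE=\frac{h(\xi)}{1-\xi}=\frac1{(1-\xi)^2(1+4\xi)}\;.
\end{align}
The constants in Eqs.~(\ref{mainD})--(\ref{mainN}) are
\begin{align}\label{C}
C=\frac{2}{1-s_*^2}\;,\qquad
s_*=\begin{cases}
\sqrt{\cE}&\text{(NEC, WEC)}\;,\\[1mm]
\frac15\big(3\sqrt{\cE}+\sqrt{9\cE-5}\,\big)&\text{(DEC)}\;.
\end{cases}
\end{align}
Their rounded values are as follows.
\begin{center}
\begin{tabular}{c|cccc}
 &\quad$c$\quad&\quad$\xi$\quad&\quad$\cE$\quad&\quad$C$\quad\\ \hline
NEC\ &$0$&\ $0.0809$\ &\ $0.8944$\ &\ $18.94$\\
WEC\ &\ $-0.00388$\ &$0.0815$&$0.8939$&\ $18.85$\\
DEC\ &\ $-0.07242$\ &$0.0957$&$0.8843$&\ $11.43$
\end{tabular}
\end{center}

The proof needs only coarse enclosures. At $x=0.080$, $0.082$, $0.095$ and $0.096$, the values of $\Gamma$ to four decimals are $0.0054$, $-0.0068$, $-0.0697$ and $-0.0736$. For the NEC and WEC this gives $0.080<\xi<0.082$, whence $\cE>8/9$ and $C>18$. For the DEC it gives $0.095<\xi<0.096$, whence $\cE>0.8841$ and $C>11.4$. In all three cases
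\begin{align}\label{sep}
\frac35<\frac{1-\xi}{1+4\xi}<\frac{(C-3)^2}{C(C-2)}\;.
\end{align}
Indeed, for the NEC and WEC the middle term is below $0.70$ and the last exceeds $0.78$. For the DEC the middle term is below $0.656$ and the last exceeds $0.658$.

Suppose now that $\ri\ge CM$, and apply Sec.~\ref{nostable} with $r_*=CM$. We first show that $x(r_*)<\xi$. The last term of Eq.~(\ref{sep}) is $\bar y(r_*)^2$, so Eq.~(\ref{compN}) requires
\begin{align}\label{ybig}
y(r_*)>\sqrt{\frac{1-\xi}{1+4\xi}}\;.
\end{align}
If $x\ge1$, then $y\le0$. If $1/4\le x<1$, then Eq.~(\ref{Jmon}) gives $y^2<u/(1+x)\le3/5$. If $\xi\le x\le1/4$, we use
\begin{align}
\frac{d}{dx}\big(u^2h\big)=\frac{(1+x)(2\lambda+c)}{u^3}<0
\end{align}
and Eq.~(\ref{h}) to obtain $y^2\le(1-\xi)^2h(\xi)=(1-\xi)/(1+4\xi)$. Each alternative contradicts Eq.~(\ref{ybig}), so $x(r_*)<\xi$.

Hence $x=\xi$ at some smaller radius, where Eq.~(\ref{h}) gives $I\le\cE$. There are two cases.

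If $x(r_*)>0$, the monotonicity of $I$ gives $\mu\le\cE(1-x)<\cE$ and $w^2\le\cE(1-x)(3+x)^2<9\cE$ at $r_*$.

If $x(r_*)\le0$, let $r_1\le r_*$ be the first zero of $x$. The function $\kappa$ cannot vanish identically between $x=\xi$ and $x=0$, because a positive solution of $\dot x=-2xu$ does not reach zero at finite $r$. So Eq.~(\ref{Idot}) gives $\mu(r_1)=I(r_1)<\cE$. On $[r_1,r_*]$, Eq.~(\ref{e1}) gives $\dot\mu\le2\mu x\le0$, and also $w\le3s$.

In both cases we conclude that
\begin{align}\label{final}
s(r_*)<\sqrt{\cE}\;,\qquad w(r_*)<3\sqrt{\cE}\;.
\end{align}
On the other hand, $\bar s(r_*)=s_*$ by Eq.~(\ref{C}). For the NEC and WEC, the first inequality in Eq.~(\ref{final}) contradicts Eq.~(\ref{compN}). For the DEC, $s_*$ is the larger root of $5s^2-6\sqrt{\cE}\,s+1=0$. Thus $\bar w(r_*)=3\sqrt{\cE}$, and the second inequality contradicts Eq.~(\ref{compD}). This proves
\begin{align}
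\ri<CM
\end{align}
under each of the three conditions.

\section{Optimality of the bounds}\label{sec4}

Fix one of the NEC, WEC and DEC. We construct black holes that satisfy this condition and have $\ri/M$ arbitrarily close to $C$. Any $C^1$ functions $\mu>0$ and $x$ determine a metric, up to the normalization of $N$, and its matter content is given by Eq.~(\ref{einstein}). It is therefore enough to construct suitable curves in the $(\mu,x)$ plane.

\subsection{The extremal curve}

The extremal curve is traversed with $\kappa=0$, that is, $\dot x=-2xu$. For the DEC it consists of three arcs:
\begin{align}\label{arcs}
\mu=k(x)\quad(b\le x<1)\;,\qquad
\mu=h(x)\quad(\xi\le x\le b)\;,\qquad
\mu=\cE u\quad(0<x\le\xi)\;.
\end{align}
For the other two conditions the first arc is absent, and the second starts at
\begin{align}\label{entry}
x=\beta\;,\qquad \mu=\mu_\beta\equiv\frac1{(1-\beta)(1+3\beta)}\;.
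\end{align}
For the WEC we take $\beta=2/3$, so that $\mu_\beta=1$ and $J=c_W$. For the NEC we take $\beta$ close to $1$ and use the value of $J$ at the point (\ref{entry}) in place of $c$ when defining $h$, $\xi$ and $\cE$. This value tends to $c_N=0$ as $\beta\to1$, so $\xi$ and $\cE$ tend to their NEC values.

By Eqs.~(\ref{Idot})--(\ref{Kdot}), the three arcs have $R-P=0$, $R+Q=0$ and $R+P=0$, respectively. We check the remaining inequalities on each arc, writing $z=\mu u$.

\emph{The arc $\mu=k$.} Here $R+Q=x(1-2z)=-x(1-x+2x\ln x)/u$, which is nonnegative for $b\le x<1$. The series $k=\sum_{n\ge0}u^n/[(n+1)(n+2)]$ gives $2k\ge1+u/3+u^2/6$. Since $u<3/4$ on this arc,
\begin{align}
R-Q=2k\,(3-u-u^2)-(3-u)\ge u\Big(1-\frac{5u}6-\frac{u^2}2-\frac{u^3}6\Big)>0\;.
\end{align}
Adding the two inequalities gives $P=R>0$, so the DEC holds.

\emph{The arc $\mu=h$.} Here $\dot z=2[1-z(1+2x)]$, $R-Q=2R$, and
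\begin{align}
u(R+P)=2[z(1+4x)-1]\;,\qquad uR=z(1+6x)-1-x\;,\qquad u(R-P)=2x(2z-1)\;.
\end{align}
By the definition of $\Gamma$, the sign of $R+P$ is that of $c-\Gamma(x)$. It is positive at the start of the arc, where either $z=1/(1+3\beta)$, or $z=1/2$ and $x=b>1/4$. It vanishes at $x=\xi$. Since $\Gamma$ first decreases and then increases, $R+P\ge0$ on the whole arc, and the NEC holds.

For the DEC the arc starts with $z=1/2$, and $\dot z=1-2x>0$ whenever $z=1/2$. Hence $z\ge1/2$ and $R\ge|P|$, so the DEC holds.

For the WEC we must show that $R\ge0$. The function $z-(1+x)/(1+6x)$ vanishes at the start of the arc. At each of its zeros its derivative with respect to $\ln r$ is
\begin{align}
\frac{2x\,(21x-12x^2-2)}{(1+6x)^2}\;,
\end{align}
which is positive for $1/4\le x\le2/3$. Hence $R\ge0$ in this range. For $x\le1/4$, Eq.~(\ref{kappa}) with $\kappa=0$ gives $R=-Q=\mu x(1-4x)+\frac12(1+x)(R+P)\ge0$.

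\emph{The arc $\mu=\cE u$.} Here $Q=-\mu x(1-4x)<0$ and $R+Q=1-\cE u^2(1+4x)$. The function $u^2(1+4x)$ increases on $(0,1/6)$ and equals $1/\cE$ at $\xi$. Thus $R\ge-Q>0$ and $P=-R$, so the DEC holds.

\subsection{Black holes close to the extremal curve}

By a \emph{rule} we mean a locally Lipschitz prescription of $(\dot\mu,\dot x)$, or equivalently of $(R,Q)$, as a function of $(\mu,x)$. At a given point of the plane $P$ is fixed, while $R$, $Q$ and $\kappa$ are affine in $(\dot\mu,\dot x)$. We can therefore pass continuously from one rule to another by taking convex combinations over a short interval of $r$. Any energy condition shared by the two rules is preserved, and so is the inequality $\kappa<0$. The change in $(\mu,x)$ during the passage tends to zero with the length of the interval. All changes of rule below are made in this way.

For $0<x<1$ and prescribed $\kappa$, each inequality in the NEC, WEC and DEC is an upper bound on $\dot\mu$; see Eqs.~(\ref{einstein}) and (\ref{e1})--(\ref{e4}). Let $\mathcal R_\epsilon$ be the rule that sets $\kappa=-\epsilon$ and gives $\dot\mu$ the largest value allowed by the chosen energy condition. This value is the minimum of finitely many smooth functions, so it is locally Lipschitz in $(\mu,x,\epsilon)$. The extremal curve satisfies all the required inequalities and saturates one at every point. It is therefore an orbit of $\mathcal R_0$.

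For the NEC and WEC we join this curve near the point (\ref{entry}). For the DEC we instead put $\mu_\beta=1/2$ and take $\beta$ close to $1$. We must check that the $\mathcal R_0$ orbit through this point stays close to the curve (\ref{arcs}).

On the first arc $P$ is positive and tends to $1/2$ as $x\to1$. Thus $P>0$ in a strip of fixed width around that arc. In this strip the bound on $\dot\mu$ from $R+P\ge0$ is weaker than the bound from $R-P\ge0$, and all the other bounds decrease with $\mu$. Since $\dot x$ does not depend on $\mu$, the distance $|\mu-k(x)|$ cannot grow along an orbit of $\mathcal R_0$ in the strip. Its initial value $k(\beta)-1/2$ tends to zero as $\beta\to1$. The orbit therefore reaches $x=b$ arbitrarily close to the extremal curve, and continuous dependence on initial data applies from there on.

We now assemble the black hole from six layers. Choose $\mu_1\in(1/3,\mu_\beta)$ close to $\mu_\beta$, and small positive numbers $x_0$, $\epsilon$ and $\eta$.
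\begin{itemize}
\item[(1).] Start with a Schwarzschild exterior and follow it until $x=1+\eta$, where $\mu=1/(3+2\eta)$. This is an orbit of the rule $R=Q=|P|$, which obeys the DEC.

\item[(2).] Use $\dot x=0$ and $\dot\mu=\eta$ until $\mu=\mu_1$. As $\eta\to0$, $(R,P,Q)$ tends uniformly to $(1-\mu,\,3\mu-1,\,\mu)$. These values satisfy the NEC strictly for $\mu>0$, the WEC strictly if also $\mu<1$, and the DEC strictly if also $\mu<1/2$. The chosen condition thus holds for small $\eta$. There are no timelike circular orbits so far, because $x>1$.

\item[(3).] Use $R=-Q=1-\mu$, so that $\dot\mu=0$, until $x=\beta$. Here $R+P=2\mu x$ and $R-P=2-2\mu(1+x)$, so the chosen condition holds for small $\eta$. Since $\mu<\mu_\beta$, both $\mu\dot x=\mu(1-x^2)-1$ and $\mu\kappa=\mu u(1+3x)-1$ are negative for $x\ge\beta$.

\item[(4).] Use $\mathcal R_\epsilon$ until $x=x_0$, and call the final radius $a$. Every circular orbit with $r\le a$ is strictly unstable, so $\ri\ge a$. By continuous dependence, the point $(\mu,x)$ at $r=a$ can be brought arbitrarily close to $(\cE,0)$, where $P=\cE-1<0$. To do so, fix first $x_0$ and $\beta$, then $\epsilon$ and $\mu_1$, then $\eta$, and finally the intervals used to change rules.

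\item[(5).] Add a layer, depending on a large constant $A$, that raises $P$ to a negative value as close to zero as we wish.

For the NEC and WEC use $R=-P>0$ and $Q=A$. Then $\dot P=2A$, while $\dot\mu=1-\mu+P$ stays bounded. Both $\ln r$ and $\mu$ change by $O(1/A)$, so the layer ends with $s$ close to $\sqrt{\cE}=s_*$.

For the DEC use $R=Q=A>|P|$. In the variable $\zeta=A\ln(r/a)$ the equations tend, as $A\to\infty$, to
\begin{align}
\frac{d\mu}{d\zeta}=-1\;,\qquad \mu\frac{dx}{d\zeta}=\frac{3+x}2\;.
\end{align}
These equations conserve $w$, whose initial value is close to $3\sqrt{\cE}$. For $w=3\sqrt{\cE}$, Eq.~(\ref{Pyw}) shows that $P$ increases to zero as $s$ falls from $\sqrt{\cE}$ to $s_*$. Again $\ln r$ changes by $O(1/A)$, and the layer ends with $s$ close to $s_*$.

\item[(6).] Use $R=Q=|P|$ out to infinity. This is a Reissner--Nordstr\"om exterior with $2M=r(1-\mu+|P|)$, where the right side is evaluated at the inner edge of the layer. It lies in $r>2M$, so it contains no further horizon.
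\end{itemize}

After $N$ is normalized at infinity, the resulting black hole satisfies all the assumptions of Sec.~\ref{sec2} and the chosen energy condition. It has $\ri\ge a$, and $2M/a$ is arbitrarily close to $1-s_*^2$. Together with Sec.~\ref{sec3}, this proves that
\begin{align}
\sup\frac{\ri}{M}=\frac{2}{1-s_*^2}=C
\end{align}
for each of the NEC, WEC and DEC. In these examples $x>0$ for $r\le a$, and every circular orbit there is strictly unstable. The constants would therefore be unchanged if marginal orbits or particles at rest were included in Eq.~(\ref{def}).

\section{Discussion and conclusion}

We have determined how far matter can move the ISCO of a static spherical black hole outward at fixed total mass, under each classical energy condition. The main conclusions are these.
\begin{itemize}
\item[(1).] The bound $6M$: The SEC alone gives $\ri\le6M$, with no condition on the trace or on the sign of $\rho$ or $p_T$. The bound thus holds for any combination of Maxwell, Yang--Mills and massless minimally coupled scalar fields, without a check of the pressures in each solution. Equality requires vacuum outside $6M$.

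\item[(2).] The other energy conditions: The bound $6M$ fails under the DEC, even if $T\le0$. The optimal bounds under the DEC, WEC and NEC are approximately $11.43M$, $18.85M$ and $18.94M$. They can be approached but are never attained. Within the present class of spacetimes, an ISCO beyond $6M$ requires a violation of the SEC, and one at or beyond $C_NM$ requires a violation of the NEC.

\item[(3).] Outer marginal orbits: Under the SEC every marginal orbit lies within $6M$. Under the other conditions there is no such bound on the outermost one. To see this, follow a Schwarzschild exterior to any large radius, insert a very thin layer with $R=-Q=1$, and continue with $R=Q=|P|$. The DEC holds and the mass changes arbitrarily little, yet Eq.~(\ref{kappa}) gives $\kappa\simeq-1/2$ in the layer. The bounds (\ref{mainD})--(\ref{mainN}) therefore concern the innermost stable orbit, which need not belong to the stable region that extends to infinity.
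\end{itemize}

Several questions remain. The matter in Sec.~\ref{sec4} is an anisotropic fluid defined through the Einstein equations. We have not studied its dynamical stability, and particular field theories may obey smaller bounds. For the DEC combined with $T\le0$, our results place the optimal constant between $20/3$ and $C_D$ but do not determine it. Finally, the proofs rely on spherical symmetry, and rotating black holes will require a different argument.

\end{document}
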